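\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cdini}{C^{1,\mathrm{dini}}}

\begin{document}
\title[Boundary regularity and Hopf lemma]{Necessary and sufficient conditions for boundary regularity and the Hopf lemma for stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nondegenerate symmetric $2s$-stable operators and, more generally, symmetric L\'evy operators with symbol comparable to $|\xi|^{2s}$. Solutions of the Dirichlet problem are shown to be $C^s$ up to the boundary in every bounded open set whose truncated nonlocal curvature of order zero is bounded from below. No smoothness or flatness of the set is needed. In $C^1$-domains that satisfy a square Dini condition, this lower bound is also necessary, and the Hopf lemma is equivalent to the corresponding upper bound. The square Dini condition is optimal for both equivalences. The estimates are uniform as $s\to1-$.
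\end{abstract}
\maketitle

\section{Introduction}

Solutions of the Poisson equation with bounded right-hand side and zero boundary values are Lipschitz continuous if the domain has the exterior $\cdini$-property. This is the best possible hypothesis on a modulus of continuity, but it does not tell us in which domains the conclusion holds. In the plane, the distortion theorems of Ahlfors and Warschawski show that the answer is governed by a signed quantity, in which inward and outward deviations of the boundary cancel. We identify the corresponding quantity for nonlocal operators.

Let $d\ge2$, $0<s_0\le s<1$, and $0<\lambda\le\Lambda$. We consider
\[
Lu(x)=\mathrm{p.v.}\int_{\R^d}\big(u(x)-u(x+y)\big)\nu(\mathrm dy),
\]
where $\nu$ is a symmetric, possibly singular, L\'evy measure with
\begin{equation}\label{eq:symbol}
\lambda|\xi|^{2s}\le\psi(\xi):=\int_{\R^d}(1-\cos\xi\cdot y)\,\nu(\mathrm dy)\le\Lambda|\xi|^{2s}.
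\end{equation}
The nondegenerate stable operators of \cite{Gru24} satisfy \eqref{eq:symbol} with constants independent of $s\in[s_0,1)$. For a bounded open set $\Omega$ and $f\in L^\infty(\Omega)$, the Dirichlet problem reads
\begin{equation}\label{eq:dirichlet}
Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Omega^c.
\end{equation}
Some statements improve under the additional assumption
\begin{equation}\label{pUB}\tag{pUB}
\nu(\mathrm dy)\le\Lambda|y|^{-d-2s}\dd y.
\end{equation}
To treat both situations at once, we put
\begin{equation}\label{eq:sigma}
\sigma(\eps):=\eps\ \text{ if \eqref{pUB} is assumed},\qquad
\sigma(\eps):=\int_0^1(a\wedge\eps)\,a^{2s-2}\dd a\ \text{ otherwise}.
\end{equation}
For small $\eps$, the second expression is of order $\eps$, $\eps\log(1/\eps)$, and $\eps^{2s}$ for $s>1/2$, $s=1/2$, and $s<1/2$, respectively. For stable operators, Grube \cite[Theorems 1.1 and 1.2]{Gru24} proved that $u\in C^s(\R^d)$ if $\Omega$ can be touched from outside, uniformly, by $C^{1,\omega}$-domains with
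\begin{equation}\label{eq:dini}
\int_0^1\sigma(\omega(r))\frac{\mathrm dr}r<\infty .
\end{equation}
The necessity of this assumption is raised as a question in \cite[Remark 1.6]{Gru24}.

Let $p_t$ be the heat kernel of $L$ in $\R^d$. For $z\in\R^d$ and $0<r\le1$, we define
\begin{equation}\label{eq:H}
k(y):=\int_0^\infty p_t(y)\frac{\mathrm dt}t,\qquad
H_\Omega(z,r):=\frac12\int_{B_1\setminus B_r}(\1_{\Omega^c}-\1_\Omega)(z+y)\,k(y)\dd y .
\end{equation}
Thus $H_\Omega$ is a truncated nonlocal mean curvature of order zero. The kernel $k$ is even. It is homogeneous of degree $-d$ if $L$ is stable, and $k(y)=2s|S^{d-1}|^{-1}|y|^{-d}$ if $L=(-\Delta)^s$. The symbols $\inf H_\Omega$ and $\sup H_\Omega$ refer to all $z\in\partial\Omega$ and $0<r\le1$, and $d_\Omega$ is the distance to $\Omega^c$.

\begin{theorem}[Boundary regularity]\label{th:reg}
Let $\Omega\subset\R^d$ be any bounded open set with $\inf H_\Omega\ge-M$ for some $M\ge0$. Then, for every $f\in L^\infty(\Omega)$, the weak solution of \eqref{eq:dirichlet} satisfies
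\[
\|u\|_{C^s(\R^d)}\le Ce^M\|f\|_{L^\infty(\Omega)},\qquad C=C(d,s_0,\lambda,\Lambda,|\Omega|).
\]
\end{theorem}

\begin{corollary}\label{cor:geo}
The hypothesis of Theorem \ref{th:reg} is satisfied in each of the following cases.
\begin{itemize}
\item[(a)] The integral of $k$ over $\{y\in B_1: z+y\in\Omega,\ z-y\in\Omega\}$ is bounded uniformly in $z\in\partial\Omega$.
\item[(b)] There are $\rho_0>0$ and a nondecreasing $\omega$ satisfying \eqref{eq:dini} such that, for all $z\in\partial\Omega$ and $r\le\rho_0$, we have $\Omega\cap B_r(z)\subset\{x:(x-z)\cdot e>-r\omega(r)\}$ for some unit vector $e=e(z,r)$.
\end{itemize}
\end{corollary}

Case (b) with $e$ independent of $r$ already contains both regularity theorems of \cite{Gru24}.

Our principal result is a converse. Let $\omega$ be a concave, increasing modulus of continuity. A bounded open set is a \emph{$C^{1,\omega}$-domain} if it is locally the epigraph of a $C^1$-function whose gradient has a multiple of $\omega$ as modulus of continuity. We write $n_z$ for the inner unit normal. We say that \emph{the Hopf lemma holds in $\Omega$} if for every small $\rho>0$ there is $c>0$ such that
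\[
u\ge c\,d_\Omega^s\inf_{\{d_\Omega\ge\rho\}}u\quad\text{in }\Omega
\]
for all nonnegative $u\in L^\infty(\R^d)\cap C(\Omega)$ with $Lu\ge0$ in $\Omega$ in the sense of distributions.

\begin{theorem}[Characterization]\label{th:char}
Let $\Omega$ be a $C^{1,\omega}$-domain and let $w$ solve \eqref{eq:dirichlet} with $f=1$. There are $C,\ell_0>0$, depending only on $d,s_0,\lambda,\Lambda,\Omega,\omega$, such that for all $z\in\partial\Omega$ and $0<\ell\le\ell_0$
\begin{equation}\label{eq:twosided}
C^{-1}\exp\Big(-C\int_\ell^1\sigma(\omega(r))^2\frac{\mathrm dr}r\Big)\le\frac{w(z+\ell n_z)}{\ell^s\,e^{-H_\Omega(z,\ell)}}\le C .
\end{equation}
If
\begin{equation}\label{eq:square}
\int_0^1\sigma(\omega(r))^2\frac{\mathrm dr}r<\infty,
\end{equation}
then the following equivalences hold.
\begin{itemize}
\item[(i)] The solution of \eqref{eq:dirichlet} belongs to $C^s(\R^d)$ for every $f\in L^\infty(\Omega)$ if and only if $\inf H_\Omega>-\infty$.
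\item[(ii)] The Hopf lemma holds in $\Omega$ if and only if $\sup H_\Omega<\infty$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:square} cannot be weakened, for any $s$ and for either choice of $\sigma$.

\begin{theorem}[Optimality]\label{th:opt}
Let $s\in(0,1)$. Let $L=(-\Delta)^s$ with the first choice of $\sigma$ in \eqref{eq:sigma}, or $L=\sum_{i=1}^d(-\partial_i^2)^s$ with the second. For every concave modulus $\omega$ violating \eqref{eq:square}, there is a $C^{1,\omega}$-domain in which both equivalences fail. More precisely, all solutions of \eqref{eq:dirichlet} are in $C^s(\R^d)$ although $\inf H_\Omega=-\infty$, and the Hopf lemma is false although $\sup H_\Omega<\infty$.
\end{theorem}

\begin{remark}\label{rem:examples}
Let $\Omega$ be smooth away from $0$ and equal to $\{x_d>\phi(x')\}$ near $0$, where $\phi$ is odd, Lipschitz, and $|D^2\phi(x')|\le C/|x'|$. Then $H_\Omega(0,\cdot)$ is bounded because $k$ is even. By Lemma \ref{lem:point}, $H_\Omega$ is bounded for every $L$. We mention two instances.

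The saddle cone $\phi=K|x'|\cos3\vartheta$ in $\R^3$, with polar angle $\vartheta$ and any $K>0$, is contained in no half-space. It therefore satisfies no exterior $C^1$-condition, and yet solutions are $C^s$.

For $\phi=x_1/\log(1/|x'|)$, the exterior and the interior $\cdini$-property both fail at $0$. Solutions are nevertheless $C^s$, and the Hopf lemma holds if $s>1/4$ or \eqref{pUB} is satisfied.
\end{remark}

\begin{remark}
We do not obtain a geometric characterization among all open sets. By Theorem \ref{th:opt}, a lower bound on $H_\Omega$ is not one, even among $C^1$-domains.
\end{remark}

\subsection{Related literature}
The $C^s$-estimate was proved by Ros-Oton and Serra for the fractional Laplacian \cite{RoSe14} and for stable operators in $C^{1,1}$-domains \cite{RoSe16}; see \cite{FeRo24} for $C^{1,\alpha}$-domains. Inhomogeneous kernels comparable to $|y|^{-d-2s}$ were treated in \cite{RoWe24}. The works closest to ours are \cite{Gru24} and the article of Grube and Ros-Oton \cite{GrRo26}. The latter proves local $C^s$-estimates and a Hopf lemma for the whole class \eqref{eq:symbol} in $C^{1,\omega}$-domains with $\int_0^1\omega(r)^s\dd r/r<\infty$, a condition that implies \eqref{eq:dini}. Cho and Song \cite{ChSo} showed that the Dini condition is the optimal assumption on the modulus for stable kernels comparable to $|y|^{-d-2s}$. All these hypotheses restrict the size of the deviation from a tangent plane and do not see cancellation.

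For local equations, one-sided bounds in terms of the opening of the domain go back to Carleman and Ahlfors; see \cite{FrHa76} for higher dimensions. Asymptotic formulas with a quadratic remainder are due to Warschawski \cite{War42} in the plane and to Kozlov and Maz'ya \cite{KoMa03} for elliptic equations. Estimate \eqref{eq:twosided} is a nonlocal counterpart of these. The curvature with kernel $|y|^{-d}$ appears in \cite{CDNP}, where it is related to the $0$-fractional perimeter and to the logarithmic Laplacian.

\subsection{The method in comparison to previous proofs}
Barriers built from half-space solutions lose a term of first order in the flatness at every scale, which forces \eqref{eq:dini}. We need to compute this term. Instead of constructing barriers, we let $v_q$ solve $(q+L)v_q=q$ in $\Omega$, $v_q=0$ on $\Omega^c$, and study $N_q=q\partial_q\log v_q$.

At the boundary of a half-space, the formula of Sparre Andersen and Spitzer \cite{Spi56} identifies $N_q$ with the resolvent measure of $\Omega^c$. Modelled on this, we derive an identity for $N_q$ in an arbitrary open set, with the same main term and a nonnegative remainder. The main work is to show that the remainder is $O(\sigma(\eps)^2)$ near the boundary of an $\eps$-Lipschitz epigraph. Harnack inequalities and pointwise Green function bounds are not available for singular $\nu$. We first prove a rough bound, and then improve it by applying it to two perturbed epigraphs.

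\subsection*{Outlook}
Section \ref{sec:prelim} collects estimates for the L\'evy process. Section \ref{sec:identity} contains the identity for $N_q$, and Section \ref{sec:flat} the bound on its remainder. The theorems are proved in Section \ref{sec:boundary}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $c,C>0$ depend only on $d,s_0,\lambda,\Lambda$. We write $x=(x',x_d)$ and $\kappa:=s_0/2$. The function $\sigma$ is nondecreasing and concave, and
\[
\eps/2\le\sigma(\eps)\le C\eps^s\quad(\eps\le1),\qquad\sigma(K\eps)\le K\sigma(\eps)\quad(K\ge1).
\]
Let $X$ be the L\'evy process with generator $-L$, started at $x$ under $\Pb_x$. Let $\zeta_q$ be an independent exponential time with mean $1/q$, regarded as known at time zero. For a Borel set $A$ we put
\[
G_q(A):=\Pb_0(X_{\zeta_q}\in A),\qquad k(A):=\int_Ak(y)\dd y=\int_0^\infty G_q(A)\frac{\mathrm dq}q .
\]
For an open set $U$, let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and
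\[
v_q^U(x):=\Pb_x(\tau_U>\zeta_q)=1-\E_xe^{-q\tau_U}=q\,\E_x[\tau_U\wedge\zeta_q].
\]
We omit $U$ when it is clear from the context. Conditions \eqref{eq:symbol} and \eqref{pUB} are invariant under rotations and under the passage to $(r^{-1}X_{r^{2s}t})_t$, which replaces $q$ by $qr^{2s}$. We refer to the latter as scaling.

\begin{lemma}\label{lem:basic}
For stopping times $T$ with finite mean and Borel sets $A$,
\begin{gather}
\Pb_x(|X_T-x|\ge R)\le CR^{-2s}\,\E_xT,\label{eq:dynkin}\\
p_t\le Ct^{-d/(2s)},\qquad|G_q(A-x)-G_q(A-z)|\le C|x-z|^s\sqrt q.\label{eq:TV}
\end{gather}
Moreover, under $\Pb_0$ we have $X_1=Z+J$, where $J$ is the sum of the jumps of size at least $1$, and $Z$ is independent of $J$ and has a density $g$ with $g+|\nabla g|\le C(1+|y|)^{-d-3}$.
\end{lemma}

\begin{proof}
Averaging $\psi$ over $B_{1/R}$ gives $\int(1\wedge|y|^2R^{-2})\nu(\mathrm dy)\le CR^{-2s}$. Hence there is a smooth $\chi\ge0$ with $\chi(x)=0$, $\chi=1$ outside $B_R(x)$, and $|L\chi|\le CR^{-2s}$. Dynkin's formula for $\chi$ gives \eqref{eq:dynkin}.

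The exponent $\psi_1(\xi)=\int_{B_1}(1-\cos\xi\cdot y)\nu(\mathrm dy)$ of $Z$ satisfies $\psi_1\ge\lambda|\xi|^{2s}-C$, and all its derivatives of positive order are bounded by $C(1+|\xi|)$. Thus $e^{-\psi_1}$, and with it $g$, lies in a bounded subset of the Schwartz space. By scaling, we obtain the bound on $p_t$ and
\[
\|p_t(\cdot-x)-p_t(\cdot-z)\|_{L^1}\le C\big(1\wedge|x-z|t^{-1/(2s)}\big)\le C|x-z|^st^{-1/2}.
\]
We integrate this against $qe^{-qt}\dd t$.
\end{proof}

The following use of \eqref{eq:dynkin} is familiar from proofs of boundary Harnack inequalities, see \cite{BKK08}.

\begin{lemma}[Localization]\label{lem:loc}
If two open sets $U,V$ contain $x$ and coincide in $B_\rho(x)$, then
\[
\big|\log\big(v_q^U(x)/v_q^V(x)\big)\big|\le C/(q\rho^{2s}).
\]
In particular, $v^U_q(x)\ge c$ if $B_{\ell/2}(x)\subset U$ and $q\ge\ell^{-2s}$.
\end{lemma}

\begin{proof}
If $\tau_V\le\zeta_q<\tau_U$, then $X_{\tau_V\wedge\zeta_q}\in U\setminus V\subset B_\rho(x)^c$. By \eqref{eq:dynkin}, $v_q^U(x)-v_q^V(x)\le C\rho^{-2s}v^V_q(x)/q$. The roles of $U$ and $V$ can be exchanged. For the last claim, take $V=\R^d$.
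\end{proof}

The next lemma is the only place where \eqref{pUB} enters.

\begin{lemma}[Thin layers]\label{lem:layer}
Let $\phi:\R^{d-1}\to\R$ be a Borel function, $0<\eps\le1$, and $S(R):=\{y:|y'|\ge R,\ |y_d-\phi(y')|\le\eps R\}$. Then
\[
\sup_{R>0}k(S(R))\le C\sigma(\eps),\qquad\sum_{R\in2^{\Z}}(1\vee R^{-\kappa})\,G_1(S(R))\le C\sigma(\eps).
\]
\end{lemma}

\begin{proof}
Put $\Xi(a):=\eps/a$ for $a\ge1$. For $a<1$, put $\Xi(a):=\eps a^{2s}$ if \eqref{pUB} is assumed, and $\Xi(a):=(1\wedge\frac\eps a)a^{2s}$ otherwise. We claim that
\begin{equation}\label{eq:Xi}
\Pb_0(X_t\in S(R))\le C\,\Xi(r/R),\qquad r:=t^{1/(2s)}.
\end{equation}
By scaling, let $t=1$. We condition on $J$, use $g(y)\le C(1+|y'|)^{-d-1}(1+|y_d|)^{-2}$, and integrate in $y_d$ first. This gives
\[
\Pb_0(X_1\in S(R))\le C(1\wedge\eps R)\big((1\wedge R^{-2})+\Pb_0(|J|\ge R/2)\big)\le C(1\wedge\eps R)(1\wedge R^{-2s}),
\]
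where we used $J=X_1-Z$ and \eqref{eq:dynkin}. This is \eqref{eq:Xi} in the general case.

Under \eqref{pUB}, let $n$ be the density of $\1_{B_1^c}\nu$ and $m\le C$ its mass. If $j$ vectors sum to $y$, one of them has length at least $|y|/j$. Hence $n^{*j}(y)\le Cj^{d+3}m^{j-1}(1+|y|)^{-d-2s}$. Summing the compound Poisson series and convolving with $g$, we find $p_1(y)\le C(1+|y|)^{-d-2s}$. Therefore $\Pb_0(X_1\in S(R))\le C\eps R(1\wedge R^{-1-2s})$, which is \eqref{eq:Xi}.

In both cases $\int_0^\infty(1\vee a^\kappa)\Xi(a)\dd a/a\le C\sigma(\eps)$, and the bound on $k(S(R))$ follows. Since $\Xi$ varies by a bounded factor on dyadic intervals and $1\vee R^{-\kappa}\le(1\vee r^{-\kappa})(1\vee(r/R)^\kappa)$, we also get
\[
\sum_{R\in 2^\Z}(1\vee R^{-\kappa})\Pb_0(X_t\in S(R))\le C\sigma(\eps)(1\vee t^{-1/4}).
\]
It remains to integrate against $e^{-t}\dd t$.
\end{proof}

An \emph{$\eps$-epigraph} is a set $D=\{x:x_d>\phi(x')\}$ with an $\eps$-Lipschitz function $\phi:\R^{d-1}\to\R$. We call $h(x):=x_d-\phi(x')$ the \emph{height} of $x$ in $D$. For $z\in\partial D$, the sets $D-z$ and $\{y_d>0\}$ differ only inside $\{|y_d|\le\eps|y'|\}$. Lemma \ref{lem:layer} with $0$ and $2\eps$ in place of $\phi$ and $\eps$, scaling, and the symmetry of $G_q$ give
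\begin{equation}\label{eq:half}
|G_q(D^c-z)-\tfrac12|\le C\sigma(\eps)\qquad\text{for }q>0,\ z\in\partial D,\ \eps\le\tfrac12.
\end{equation}

\begin{lemma}\label{lem:H}
For every Borel set $\Omega$, $z\in\R^d$, and $0<r\le1$,
\[
\Big|\int_1^{r^{-2s}}G_q(\Omega^c-z)\frac{\mathrm dq}q-s\log\frac1r-H_\Omega(z,r)\Big|\le C.
\]
Moreover, $k(B_\rho\setminus B_{\rho/2})\le C$ for all $\rho>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, $G_q(B_1^c)\le C/q$ and $G_q(B_1)\le C\sqrt q$. By scaling,
\[
\int_{\rho^{-2s}}^\infty G_q(B_\rho^c)\frac{\mathrm dq}q+\int_0^{\rho^{-2s}}G_q(B_\rho)\frac{\mathrm dq}q\le C\qquad\text{for all }\rho>0.
\]
Taking $\rho=r$ and $\rho=1$, we see that the measures $\int_1^{r^{-2s}}G_q\dd q/q$ and $\1_{B_1\setminus B_r}k$ differ by at most $C$ in total variation. Integrating $\frac12(\1_{\Omega^c}-\1_\Omega)(z+\cdot)$ against both proves the first claim. The second follows from the case $\Omega=\emptyset$ by scaling.
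\end{proof}

\begin{lemma}\label{lem:point}
Let $0\in\partial\Omega$. Suppose that the open set $\Omega$ has interior and exterior tangent balls of radius $c_0(1\wedge|z|)$ at every $z\in\partial\Omega\setminus\{0\}$. Then $|H_\Omega(z,r)-H_\Omega(0,\rho)|\le C$ for all $z\in\partial\Omega$ and $r\le1$, where $\rho:=1\wedge(r\vee|z|)$ and $C$ also depends on $c_0$.
\end{lemma}

\begin{proof}
If $\rho<1$, then $|z|\le\rho$, so Lemma \ref{lem:H} and \eqref{eq:TV} give $|H_\Omega(z,\rho)-H_\Omega(0,\rho)|\le C$. If $\rho=1$, both terms vanish. It remains to bound $H_\Omega(z,r)-H_\Omega(z,\rho)$ when $r<\rho=1\wedge|z|$. A half-space through $z$ contributes nothing to \eqref{eq:H}. In $B_t(z)\setminus B_{t/2}(z)$, $t\le\rho$, the set $\Omega$ differs from its tangent half-space only within distance $Ct^2/\rho$ of the tangent plane. By Lemmas \ref{lem:layer} and \ref{lem:H}, this annulus contributes at most $C(t/\rho)^s$. We sum over $t=2^{-j}\rho$.
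\end{proof}

Now let $\Omega$ be bounded and open, and put $w(x):=\E_x\tau_\Omega$. The bound $\Pb_x(\tau>t)\le Ct^{-d/(2s)}|\Omega|$ and the Markov property give
\begin{equation}\label{eq:w}
\sup w\le C|\Omega|^{2s/d},\qquad v_1\le w\le(1+\sup w)\,v_1 .
\end{equation}
As in \cite{Gru24}, a weak solution of \eqref{eq:dirichlet} is a function $u\in H^s(\R^d)$ that vanishes a.e.\ on $\Omega^c$ and satisfies $\mathcal E(u,\eta)=\int_\Omega f\eta$ for all $\eta$ in the same space. Here $\mathcal E$ is the form of $L$. Since $\Omega$ may be rough, we verify the probabilistic representation. The argument uses the penetration time of Kac and Stroock \cite{Str67}.

\begin{lemma}\label{lem:weak}
If $\inf H_\Omega>-\infty$, or if $\Omega$ is a $C^1$-domain, then the weak solution of \eqref{eq:dirichlet} is $u(x)=\E_x\int_0^\tau f(X_t)\dd t$.
\end{lemma}

\begin{proof}
Extend $f$ by zero. Let $A_t:=\int_0^t\1_{\Omega^c}(X_r)\dd r$ and $\tilde\tau:=\inf\{t:A_t>0\}$. By the Feynman--Kac formula, $u_n(x):=\E_x\int_0^\infty e^{-t/n-nA_t}f(X_t)\dd t$ solves $(L+\frac1n+n\1_{\Omega^c})u_n=f$ weakly in $\R^d$. Testing with $u_n$ and using Sobolev's inequality shows that $u_n$ is bounded in $H^s(\R^d)$ and tends to $0$ in $L^2(\Omega^c)$. Hence $u_n$ converges weakly to the unique weak solution $u$. As $d>2s$, the process is transient, and dominated convergence gives $u(x)=\E_x\int_0^{\tilde\tau}f(X_t)\dd t$.

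Let $z\in\partial\Omega$. Then $\Pb_z(\tilde\tau=0)\ge\limsup_{q\to\infty}G_q(\Omega^c-z)$. The right-hand side is positive, by Lemma \ref{lem:H} in the first case and by \eqref{eq:half} in the second. By Blumenthal's law, $\Pb_z(\tilde\tau=0)=1$. The same is clear for $z\notin\overline\Omega$. The strong Markov property now gives $\tilde\tau=\tau$ a.s.
\end{proof}

\section{An identity for the resolvent}\label{sec:identity}

In this section, $\Omega$ is an arbitrary open set and $x\in\Omega$. We set
\[
N_q(x)=N^\Omega_q(x):=q\,\partial_q\log v_q(x)=\frac{\E_x[q\tau e^{-q\tau}]}{\E_x[1-e^{-q\tau}]},
\]
with $q\tau e^{-q\tau}=0$ if $\tau=\infty$. The function $q\mapsto N_q(x)$ is continuous, takes values in $[0,1]$, and tends to $0$ as $q\to\infty$. For $y\in\R^d$, we define
\[
\Phi_{q,y}(x):=\E_x\big[e^{-q\tau}v_q(X_\tau+y)\big],\qquad
\Psi_{q,y}(x):=v_q(x)-v_q(x+y)+\Phi_{q,y}(x).
\]

\begin{proposition}\label{prop:identity}
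We have
\begin{gather}
\Psi_{q,y}(x)=\Pb_x\big(\tau_{\Omega-y}\le\zeta_q,\ \ X_t\in\Omega-y\text{ whenever }\tau\le t\le\zeta_q\big),\label{eq:Psi}\\
N_q(x)\,v_q(x)=\int_{\R^d}\Psi_{q,y}(x)\,G_q(\mathrm dy).\label{eq:identity}
\end{gather}
In particular,
\begin{equation}\label{eq:lowerN}
N_q(x)\ge G_q(\Omega^c-x)+\int_{\Omega^c-x}\frac{\Phi_{q,y}(x)}{v_q(x)}\,G_q(\mathrm dy)\ge G_q(\Omega^c-x).
\end{equation}
\end{proposition}

\begin{proof}
Consider the event that $X_t\in\Omega-y$ whenever $\tau\le t\le\zeta_q$. It holds vacuously if $\tau>\zeta_q$. By the strong Markov property and the lack of memory of $\zeta_q$, its probability is $v_q(x)+\Phi_{q,y}(x)$. It contains the event $\{\tau_{\Omega-y}>\zeta_q\}$, which has probability $v_q(x+y)$. This proves \eqref{eq:Psi}.

The same two properties give
\[
\int v_q(x+y)G_q(\mathrm dy)=\E_xv_q(X_{\zeta_q})=\E_x[v_q(X_{\zeta_q});\zeta_q<\tau]+\int\Phi_{q,y}(x)G_q(\mathrm dy).
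\]
With an independent copy $\zeta_q'$ of $\zeta_q$, we conclude that
\begin{align*}
\int\Psi_{q,y}(x)G_q(\mathrm dy)&=v_q(x)-\E_x[v_q(X_{\zeta_q});\zeta_q<\tau]\\
&=\Pb_x(\zeta_q<\tau\le\zeta_q+\zeta_q')=\E_x[q\tau e^{-q\tau}].
\end{align*}
This is \eqref{eq:identity}. Finally, \eqref{eq:lowerN} holds because $\Psi_{q,y}\ge0$ for all $y$ and $v_q(x+y)=0$ for $y\in\Omega^c-x$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $x\in\Omega$ and $|x-z|\le r\le1$, then
\[
v_1(x)\le C\exp\Big(-\int_1^{r^{-2s}}G_q(\Omega^c-z)\frac{\mathrm dq}q\Big)\le Cr^se^{-H_\Omega(z,r)}.
\]
\end{corollary}

\begin{proof}
Since $v_{r^{-2s}}\le1$, we have $\log v_1(x)\le-\int_1^{r^{-2s}}N_q(x)\dd q/q$. By \eqref{eq:lowerN} and \eqref{eq:TV}, $N_q(x)\ge G_q(\Omega^c-z)-Cr^s\sqrt q$. We integrate and apply Lemma \ref{lem:H}.
\end{proof}

\section{The remainder in flat epigraphs}\label{sec:flat}

We now reverse \eqref{eq:lowerN} up to a quadratic error.

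\begin{proposition}\label{prop:flat}
There are $\eps_0,\theta>0$, depending only on $d,s_0,\lambda,\Lambda$, with the following property. Let $D$ be an $\eps$-epigraph with $0<\eps\le\eps_0$, and put $\delta:=1/\log(1/\eps)$. Then, for all $z\in\partial D$, $\ell>0$, $x=z+\ell e_d$, and $q>0$,
\begin{gather}
N_q(x)\le G_q(D^c-z)+C\eps^s\sigma(\eps)\le\tfrac12+\delta\le\tfrac34,\label{eq:rough}\\
c\,(1\wedge\ell)^{s+2\delta}\le v_1(x)\le C(1\wedge\ell)^{s-\delta},\label{eq:growth}\\
N_q(x)\le G_q(D^c-z)+C\sigma(\eps)^2+C(q\ell^{2s})^\theta.\label{eq:fine}
\end{gather}
\end{proposition}

\begin{proof}
We may assume $z=0$, so that $\phi(0)=0$ and $x'=0$. We write $\sigma=\sigma(\eps)$ and note that $\eps^{-\delta}=e$. By \eqref{eq:half} and $\sigma\le C\eps^{s_0}$, we can choose $\eps_0$ such that $|G_q(D^c)-\frac12|\le\delta/4$ for all $q$, and $\delta\le\kappa/6$. The upper bound in \eqref{eq:growth} then follows from Corollary \ref{cor:upper}. It is therefore available at every point of every $\eps$-epigraph.

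For $R\in2^\Z$, let $T_R$ be the first entrance time of the closed set
\[
S_R:=\{a:|a'|\ge R,\ |h(a)|\le4\eps R\},
\]
and put $m_R:=(1\wedge\eps R)^{s-\delta}$ and $\pi_R:=\Pb_x(T_R\le\tau\wedge\zeta_1)=\E_x[e^{-T_R};T_R\le\tau]$.

\smallskip
\textit{Step 1.} We prove
\begin{equation}\label{eq:product}
N_1(x)\le G_1(D^c)+C\sum_{R\in2^\Z}\frac{m_R\pi_R}{v_1(x)}\,G_1(S_R).
\end{equation}
The height is almost additive:
\[
|h(a+y)-h(a)-h(y)|=|\phi(a'+y')-\phi(a')-\phi(y')|\le2\eps(|a'|\wedge|y'|).
\]
Call a pair $(a,y)$ \emph{exceptional} if $a,y\notin D$ and $a+y\in D$, or if $a,y\in D$ and $a+y\notin D$. For such a pair, the left-hand side equals $|h(a+y)|+|h(a)|+|h(y)|$ and is positive. Choosing $R\in2^\Z$ with $R\le|a'|\wedge|y'|<2R$, we obtain
\begin{equation}\label{eq:exceptional}
a\in S_R,\qquad y\in S_R,\qquad|h(a+y)|\le4\eps R.
\end{equation}

Let $y\notin D$. Then $\Psi_{1,y}(x)\le v_1(x)+\Phi_{1,y}(x)$. If $v_1(X_\tau+y)\ne0$, the pair $(X_\tau,y)$ is exceptional. By \eqref{eq:exceptional} and the upper bound in \eqref{eq:growth},
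\[
\Phi_{1,y}(x)\le C\sum_R\1_{S_R}(y)\,m_R\,\E_x[e^{-\tau};X_\tau\in S_R]\le C\sum_R\1_{S_R}(y)\,m_R\pi_R .
\]

Let $y\in D$. Put $\tau':=\tau_{D-y}$ and $D':=D\cup(D-y)$. On the event in \eqref{eq:Psi}, we have $\tau'<\tau$, and the path stays in $D'$ up to time $\zeta_1$. Hence
\[
\Psi_{1,y}(x)\le\E_x\big[e^{-\tau'}v_1^{D'}(X_{\tau'});\tau'<\tau\big].
\]
On $\{\tau'<\tau\}$, the pair $(X_{\tau'},y)$ is exceptional. The set $D'$ is an $\eps$-epigraph with height $h\vee h(\cdot+y)$. So \eqref{eq:exceptional} and the upper bound in \eqref{eq:growth} for $D'$ give $\Psi_{1,y}(x)\le C\sum_R\1_{S_R}(y)m_R\pi_R$. Inserting both cases into \eqref{eq:identity} proves \eqref{eq:product}.

\smallskip
\textit{Step 2.} We prove \eqref{eq:rough} and \eqref{eq:growth}. Assume for the moment that
\begin{equation}\label{eq:bootstrap}
N_p(x)\le\tfrac12+\delta\quad\text{for all }p\ge1,
\end{equation}
so that $v_p(x)\le p^{1/2+\delta}v_1(x)$ for $p\ge1$. The set $S_R$ has distance at least $R$ from $x$. For $R\ge1$, \eqref{eq:dynkin} with $T=T_R\wedge\tau\wedge\zeta_1$ gives $\pi_R\le CR^{-2s}v_1(x)$. For $R<1$ and $p=R^{-2s}$, it similarly gives
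\[
\pi_R\le\Pb_x(\tau>\zeta_p)+\Pb_x(T_R\le\tau\wedge\zeta_p)\le Cv_p(x)\le CR^{-s-2\delta}v_1(x).
\]
Since $m_R\le e\,\eps^sR^{s-\delta}$, we find
\begin{equation}\label{eq:crude}
m_R\pi_R\le C\eps^s(1\vee R^{-3\delta})\,v_1(x)\qquad\text{for all }R.
\end{equation}
By \eqref{eq:product} and Lemma \ref{lem:layer}, after decreasing $\eps_0$,
\begin{equation}\label{eq:improved}
N_1(x)\le G_1(D^c)+C\eps^s\sigma\le\tfrac12+\tfrac\delta2 .
\end{equation}

Suppose that $N_q(x)\ge\frac12+\delta$ for some $q$. Since $N_q(x)$ is continuous and vanishes at infinity, there is a largest such $q$, and equality holds there. By scaling, we may assume that this $q$ is $1$. Then \eqref{eq:bootstrap} holds and \eqref{eq:improved} is a contradiction. Consequently, \eqref{eq:bootstrap}--\eqref{eq:improved} always hold, and \eqref{eq:rough} follows by scaling.

As $B_{\ell/2}(x)\subset D$, Lemma \ref{lem:loc} gives $v_p(x)\ge c$ for $p=1\vee\ell^{-2s}$. Together with $v_1(x)\ge p^{-1/2-\delta}v_p(x)$, this yields the lower bound in \eqref{eq:growth}.

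\smallskip
\textit{Step 3.} Let $n:=2/\kappa$ and assume $\ell^{2s}\le\eps^{2n+3}$. We improve \eqref{eq:crude} to
\begin{equation}\label{eq:sharp}
m_R\pi_R\le C\sigma\,(1\vee R^{-\kappa})\,v_1(x)\qquad\text{for all }R.
\end{equation}
For $R<\eps^n$, this follows from \eqref{eq:crude}, because $R^{-3\delta}\le R^{-\kappa/2}\le\eps R^{-\kappa}$.

Let $R\ge\eps^n$. Put $\chi(a):=1\wedge(2|a'|/R-1)_+$ and
\[
D^-:=\{h>5\eps R\chi\}\ \subset\ D\ \subset\ D^+:=\{h>-5\eps R\chi\}.
\]
The sets $D^\pm$ are $11\eps$-epigraphs with $0\in\partial D^\pm$, and they coincide in $B_{R/2}(x)$. We decrease $\eps_0$ so that Step 2 applies to them and $1/\log(1/(11\eps))\le2\delta$. Superscripts $\pm$ refer to these sets.

The set $S_R$ does not meet $D^-$, and its points have height at least $\eps R$ in $D^+$. By \eqref{eq:growth} and $\eps R\ge\eps^{n+1}$, we have $v_1^+\ge c(1\wedge\eps R)^{s+4\delta}\ge c\,m_R$ on $S_R$. A path with $T_R\le\tau\wedge\zeta_1$ that stays in $D^+$ during $[T_R,\zeta_1]$ satisfies $\tau^-\le\zeta_1<\tau^+$. The strong Markov property at $T_R$ therefore gives
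\begin{equation}\label{eq:difference}
c\,m_R\pi_R\le v_1^+(x)-v_1^-(x).
\end{equation}

To estimate the right-hand side, we use \eqref{eq:rough} for $D^-$, and \eqref{eq:lowerN} with \eqref{eq:TV} for $D^+$:
\[
N_q^-(x)-N_q^+(x)\le G_q(D^+\setminus D^-)+C\ell^s\sqrt q+C\eps^s\sigma .
\]
We integrate over $1\le q\le p:=\eps^{-2n-1}$ and apply Lemma \ref{lem:loc} at $q=p$. This yields
\begin{align*}
\log\frac{v_1^+(x)}{v_1^-(x)}&=\log\frac{v_p^+(x)}{v_p^-(x)}+\int_1^p\big(N_q^-(x)-N_q^+(x)\big)\frac{\mathrm dq}q\\
&\le\frac C{pR^{2s}}+k(D^+\setminus D^-)+C\ell^s\sqrt p+C\eps^s\sigma\log p .
\end{align*}
The first and third terms are at most $C\eps$, and the last is at most $C\sigma$. Since $D^+\setminus D^-\subset\{|a'|\ge R/2,\ |h(a)|\le5\eps R\}$, the second is at most $C\sigma$ by Lemma \ref{lem:layer}. Hence $v_1^+(x)-v_1^-(x)\le C\sigma v_1^-(x)\le C\sigma v_1(x)$, and \eqref{eq:sharp} follows from \eqref{eq:difference}.

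\smallskip
\textit{Step 4.} By scaling, it suffices to prove \eqref{eq:fine} for $q=1$. If $\ell^{2s}\le\eps^{2n+3}$, it follows from \eqref{eq:product}, \eqref{eq:sharp}, and Lemma \ref{lem:layer}. Otherwise $\eps^s\le(\ell^{2s})^\theta$ with $\theta:=s_0/(2n+3)$, and it follows from \eqref{eq:rough}.
\end{proof}

\section{Boundary estimates}\label{sec:boundary}

By Lemma \ref{lem:weak}, the weak solutions in this section are given by $u(x)=\E_x\int_0^\tau f(X_t)\dd t$.

\subsection{Boundary regularity}

\begin{lemma}\label{lem:holder}
Let $\Omega$ be bounded and open, and suppose that $w\le Kd_\Omega^s$. Then $u(x)=\E_x\int_0^\tau f(X_t)\dd t$ satisfies $\|u\|_{C^s(\R^d)}\le(K+C)\|f\|_{L^\infty}$, where $C$ also depends on $|\Omega|$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^\infty}=1$, so that $|u|\le w\le C$. Put $F:=(f+u)\1_\Omega$ and $U(x):=\E_x\int_0^\infty e^{-t}F(X_t)\dd t$. By \eqref{eq:TV}, $[U]_{C^s(\R^d)}\le C$. The resolvent equation gives $u(x)=\E_x\int_0^\tau e^{-t}F(X_t)\dd t$. Hence $W:=U-u$ satisfies $W(x)=\E_x[e^{-T}W(X_T)]$ for every stopping time $T\le\tau$.

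Fix $y\in\R^d$ and let $T$ be the exit time from $\Omega\cap(\Omega-y)$. By translation invariance,
\[
W(x+y)-W(x)=\E_x\big[e^{-T}\big(W(X_T+y)-W(X_T)\big)\big].
\]
One of the points $X_T$ and $X_T+y$ lies outside $\Omega$, so $|u(X_T+y)-u(X_T)|\le K|y|^s$. It follows that $[W]_{C^s}\le K+C$, and the same kind of bound holds for $u=U-W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
If $d_\Omega(x)\le1$, we apply Corollary \ref{cor:upper} with a nearest boundary point $z$ and $r=d_\Omega(x)$. With \eqref{eq:w}, this gives $w\le Ce^Md_\Omega^s$ in all of $\Omega$. Lemma \ref{lem:holder} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geo}]
We average the integrand in \eqref{eq:H} over $y$ and $-y$. Since $k$ is even,
\begin{equation}\label{eq:overlap}
2H_\Omega(z,r)=k\big(\{y\in B_1\setminus B_r:z\pm y\notin\Omega\}\big)-k\big(\{y\in B_1\setminus B_r:z\pm y\in\Omega\}\big),
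\end{equation}
where $\pm$ means that the condition holds for both signs. This proves (a). In case (b), if $y\in B_r\setminus B_{r/2}$ and $z\pm y\in\Omega$, then $|y\cdot e|<r\omega(r)$. When $\omega(r)\le1/4$, Lemma \ref{lem:layer} with $R=r/4$, applied after a rotation, bounds the $k$-measure of the set of these $y$ by $C\sigma(\omega(r))$. We sum over small dyadic $r$ and use Lemma \ref{lem:H} for the finitely many remaining annuli. Thus (b) implies (a).
\end{proof}

\subsection{Necessity and the Hopf lemma}

\begin{proof}[Proof of Theorem \ref{th:char}]
Constants may now depend on $\Omega$ and $\omega$.

\smallskip
\textit{Step 1. Proof of \eqref{eq:twosided}.} The upper bound follows from Corollary \ref{cor:upper} and \eqref{eq:w}. For the lower bound, we may assume $z=0$ and $n_z=e_d$. There are $\rho_0$ and $K$, independent of $z$, such that $\Omega$ coincides in $B_{\rho_0}$ with the epigraph of a function $\phi$ with $\phi(0)=0$ and $|\nabla\phi(y')|\le K\omega(|y'|)$ for $|y'|\le\rho_0$. Let $x=\ell e_d$. If $\ell_0\le1$ is small, then $B_{\ell/2}(x)\subset\Omega$.

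Put $q_j:=2^j$, $\rho_j:=2^{-j/4}$, and $\eps_j:=K\omega(\rho_j)$. Fix $j_0\ge4$ with $\rho_{j_0}\le\rho_0$ and $\eps_{j_0}\le\eps_0$. Let $j_1$ be the least integer $j\ge j_0$ with $q_j>\ell^{-2s}$.

Let $j_0\le j<j_1$. Composing $\phi$ with the projection onto $\{|y'|\le\rho_j\}$, we obtain an $\eps_j$-epigraph $D_j$ that coincides with $\Omega$ in $B_{\rho_j}$. We have $\ell\le\rho_j^2\le\rho_j/2$ and $q_j\rho_j^{2s}\ge2^{j/2}$. By Lemma \ref{lem:loc} and \eqref{eq:dynkin},
\[
\big|\log\big(v_q^\Omega(x)/v_q^{D_j}(x)\big)\big|+|G_q(\Omega^c)-G_q(D_j^c)|\le C2^{-j/2}\qquad\text{for }q\ge q_j .
\]
Integrating \eqref{eq:fine} for $D_j$, we therefore get
\[
\log\frac{v^\Omega_{q_{j+1}}(x)}{v^\Omega_{q_j}(x)}\le\int_{q_j}^{q_{j+1}}G_q(\Omega^c)\frac{\mathrm dq}q+C\sigma(\eps_j)^2+C(q_j\ell^{2s})^\theta+C2^{-j/2}.
\]
We sum over $j_0\le j<j_1$. The last two terms have bounded sums. Moreover, $v_{q_{j_1}}(x)\ge c$ by Lemma \ref{lem:loc}, and $v_{q_{j_0}}(x)\le q_{j_0}v_1(x)$ because $N_q\le1$. Thus
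\[
-\log v_1(x)\le\int_1^{\ell^{-2s}}G_q(\Omega^c)\frac{\mathrm dq}q+C\int_\ell^1\sigma(\omega(r))^2\frac{\mathrm dr}r+C .
\]
Lemma \ref{lem:H} and $w\ge v_1$ give the lower bound in \eqref{eq:twosided}.

The same summation with $N_q\le3/4$ from \eqref{eq:rough} gives
\begin{equation}\label{eq:doubling}
v_{q_j}(x)\le Cq_j^{3/4}v_1(x)
\end{equation}
for $0\le j\le j_1$. It extends to $j>j_1$, since $v_{q_j}(x)\le1\le Cv_{q_{j_1}}(x)$.

\smallskip
\textit{Step 2. Proof of (i).} Every $x\in\Omega$ with $d_\Omega(x)\le\ell_0$ has the form $z+d_\Omega(x)n_z$. Conversely, $\ell/2\le d_\Omega(z+\ell n_z)\le\ell$ for $\ell\le\ell_0$. Also, $|H_\Omega(z,r)|\le C$ for $r\ge\ell_0$. Under \eqref{eq:square}, estimate \eqref{eq:twosided} thus shows that
\begin{equation}\label{eq:equiv}
\sup_\Omega\frac w{d_\Omega^s}<\infty\iff\inf H_\Omega>-\infty,\qquad
\inf_\Omega\frac w{d_\Omega^s}>0\iff\sup H_\Omega<\infty .
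\end{equation}
The first equivalence and Theorem \ref{th:reg} prove (i).

\smallskip
\textit{Step 3. Proof of (ii).} The function $w$ is a bounded supersolution. It is positive in $\Omega$, and continuous there by interior regularity \cite[Theorem 2.4.3]{FeRo24}. So the Hopf lemma implies $\sup H_\Omega<\infty$ by \eqref{eq:equiv}.

For the converse, \eqref{eq:doubling} allows us to fix $q$ such that $2v_q/q\le w/2$ on $\{d_\Omega\le\ell_0\}$. Let $U:=\{0<d_\Omega<\rho\}$. By \eqref{eq:w} applied to $U$, we have $\sup_y\E_y\tau_U\le1/q$ for all sufficiently small $\rho\le\ell_0$. For $x\in U$, the Markov property gives
\[
\E_x\tau_U\le\E_x[\tau\wedge\zeta_q]+q^{-1}\Pb_x(\tau>\zeta_q)=2v_q(x)/q\le w(x)/2 .
\]
Since $w(x)\le\E_x\tau_U+\Pb_x(\tau_U<\tau)\sup w$, we obtain $\Pb_x(\tau_U<\tau)\ge cw(x)$.

Let $u$ be a supersolution as in the definition of the Hopf lemma. Let $T$ be the exit time from $\{\eta<d_\Omega<\rho\}$, where $0<\eta<d_\Omega(x)$. Applying Dynkin's formula to mollifications of $u$ and passing to the limit, we find
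\[
u(x)\ge\Pb_x\big(d_\Omega(X_T)\ge\rho\big)\inf_{\{d_\Omega\ge\rho\}}u .
\]
As $\eta\to0$, the exit times from $\{d_\Omega>\eta\}$ increase to $\tau$ by quasi-left-continuity. So the probability on the right tends to $\Pb_x(\tau_U<\tau)$. Hence $u\ge cw\inf_{\{d_\Omega\ge\rho\}}u$ in $U$, and trivially also in $\Omega\setminus U$. Now \eqref{eq:equiv} proves (ii).
\end{proof}

\subsection{Optimality of the square Dini condition}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Constants may depend on $s$. Let $B'(\rho)\subset\R^{d-1}$ be the ball with center $\frac32e_1$ and radius $\rho$.

\smallskip
\textit{Step 1.} For small $\eps$ and every interval $I\subset[0,2\eps]$ of length $\eps/2$,
\begin{equation}\label{eq:mass}
\int_1^{\eps^{-2s}}G_q\big(B'(\tfrac14)\times I\big)\frac{\mathrm dq}q\ge c\,\sigma(\eps).
\end{equation}
For $(-\Delta)^s$, the heat kernel is positive and continuous, so $G_q(B'(\frac14)\times I)\ge c\eps$ for $1\le q\le2$. For $\sum_i(-\partial_i^2)^s$, the coordinates of $X$ are independent one-dimensional stable processes. If $\eps^{2s}/2\le t\le1$, then $\Pb_0(X_t'\in B'(\frac14))\ge ct$ and $\Pb_0((X_t)_d\in I)\ge c\eps t^{-1/(2s)}$. Thus $G_q(B'(\frac14)\times I)\ge c\eps q^{1/(2s)-1}$ in the range of integration, and the integral is at least $c\eps\int_\eps^1a^{2s-2}\dd a\ge c\sigma(\eps)$.

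\smallskip
\textit{Step 2. The domain.} Put $r_j:=4^{-j}$. For $2^{n-1}<j\le2^n$, put $\eps_j:=\omega(r_{2^n})$ and $\sigma_j:=\sigma(\eps_j)$. Since \eqref{eq:square} fails, Cauchy's condensation test gives $\sum_j\sigma_j^2=\infty$. We keep only the indices $j$ for which $n$ has a fixed parity, chosen so that the series still diverges. We discard those with $\eps_j^2<r_j^s$, which contribute a finite sum because $\sigma_j\le C\eps_j^s$. We also discard finitely many initial indices, so that all $\eps_j$ and $r_j$ are as small as needed below. The remaining set $\mathcal J$ satisfies
\[
\Sigma(r):=\sum_{j\in\mathcal J,\ r_j\ge r}\sigma_j^2\to\infty\quad\text{as }r\to0 .
\]
By the parity condition, $\eps_i\le\eps_j$ whenever $i,j\in\mathcal J$ and $i>j/2$.

Choose $b\in C_c^\infty(B'(\frac12))$ with $0\le b\le1$ and $b=1$ on $B'(\frac38)$, and let $b_j:=r_jb(\cdot/r_j)$. Let $\gamma\in(0,1]$ be a parameter to be fixed later. The measure $k$ is invariant under dilations. By \eqref{eq:mass} and continuity, there is $\eta_j\in[0,\eps_j]$ such that
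\[
O_j:=\{y:\eps_jb_j(y')<y_d<(\eps_j+\eta_j)b_j(y')\}\quad\text{satisfies}\quad k(O_j)=\gamma\sigma_j^2 .
\]
We define
\[
\phi(y'):=\sum_{j\in\mathcal J}\big(\eps_jb_j(y')-(\eps_j+\eta_j)b_j(-y')\big).
\]
The $j$-th term is supported in $\{r_j<|y'|<2r_j\}$. Its first and second derivatives are bounded by $C\eps_j$ and $C\eps_j/r_j$. Since $\eps_j\le\omega(r_j)$ and $\omega$ is concave, $\nabla\phi$ has modulus of continuity $C\omega$. Let $\Omega$ be a bounded domain that is smooth away from $0$ and coincides with $\{y_d>\phi(y')\}$ in $B_2$. It is a $C^{1,\omega}$-domain.

In $B_1$, the set $\{\pm y\in\Omega\}$ is the union of the sets $O_j$ and $-O_j$, while $\{\pm y\notin\Omega\}$ is a null set. By \eqref{eq:overlap} and Lemma \ref{lem:point},
\begin{equation}\label{eq:Hexample}
H_\Omega(z,r)=-\gamma\,\Sigma(r\vee|z|)+O(1)\qquad\text{for }z\in\partial\Omega,\ 0<r\le1.
\end{equation}
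In particular, $\inf H_\Omega=-\infty$ and $\sup H_\Omega<\infty$.

\smallskip
\textit{Step 3. A lower bound for the remainder.} Choose $\tilde b\in C_c^\infty(B'(\frac38))$ with $0\le\tilde b\le1$ and $\tilde b=1$ on $B'(\frac14)$. The sets
\[
A_j:=r_j\big\{y:\eps_j\big(1-\tfrac12\tilde b(y')\big)<y_d\le\eps_j\big\},\qquad j\in\mathcal J,
\]
are disjoint subsets of $\Omega^c$.

\smallskip
\textit{Claim.} There is $c_1>0$, independent of $\gamma$, such that for all $j\in\mathcal J$ and $x\in\Omega$ with $(|x|/r_j)^s\le\eps_j^3$,
\[
\int_{r_j^{-2s}}^{(\eps_jr_j)^{-2s}}\int_{A_j-x}\frac{\Phi_{q,y}(x)}{v_q(x)}\,G_q(\mathrm dy)\frac{\mathrm dq}q\ge c_1\sigma_j^2 .
\]

To prove the claim, let $D$ be the epigraph of the part of $\phi$ with indices $i>j/2$. It coincides with $\Omega$ in $B_{\sqrt{r_j}}$, and both $D$ and $D\cup A_j$ are $C\eps_j$-epigraphs. We rescale by $r_j$, drop the index $j$, and let $1\le q\le Q:=\eps^{-2s}$. By Lemma \ref{lem:loc} and $r_j^s\le\eps_j^2$, replacing $\Omega$ by $D$, or $\Omega\cup A$ by $D\cup A$, changes $\log v_q$ by at most $C\eps^2$ at points of $B_5$.

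Let $a\in A$ and $y\in A-x$. Since $|x|\le\eps^3$, we have $2<|a'+y'|<4$, and the rescaled $\phi$ vanishes there. Hence $a+y$ has height at least $\eps/2$ in $D$, whereas $a$ has height at most $\eps/2$ in $D\cup A$. The rescaled form of \eqref{eq:growth}, together with $\eps\le\eps q^{1/(2s)}\le1$, gives
\[
v_q^\Omega(a+y)\ge c\,\eps^s\sqrt q\ge c\,v_q^{\Omega\cup A}(a).
\]
The strong Markov property gives $v_q^{\Omega\cup A}(x)-v_q^\Omega(x)=\E_x[e^{-q\tau}v_q^{\Omega\cup A}(X_\tau);X_\tau\in A]$. Therefore
\[
\frac{\Phi_{q,y}(x)}{v^\Omega_q(x)}\ge c\Big(\frac{v_q^{\Omega\cup A}(x)}{v_q^\Omega(x)}-1\Big)\ge c\Big(\log\frac{v_q^{D\cup A}(x)}{v_q^D(x)}-C\eps^2\Big).
\]

Next we use \eqref{eq:lowerN} for $D$, and \eqref{eq:rough} with \eqref{eq:TV} for $D\cup A$, in which $x$ has height at most $2|x|$. This gives
\[
N_p^D(x)-N_p^{D\cup A}(x)\ge G_p(A-x)-C|x|^s\sqrt p-C\eps^s\sigma .
\]
Put $F(q):=\int_q^QG_p(A-x)\dd p/p$. We integrate over $q\le p\le Q$ and use $v_Q^{D\cup A}\ge v_Q^D$ and $|x|^s\sqrt Q\le\eps^2$. It follows that
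\[
\frac{\Phi_{q,y}(x)}{v^\Omega_q(x)}\ge c\big(F(q)-\beta\big),\qquad\beta:=C\eps^2+C\eps^s\sigma\log(1/\eps).
\]
The integral in the claim is thus at least
\[
c\int_1^Q\big(F(q)-\beta\big)\big(-F'(q)\big)\dd q=c\,F(1)\big(\tfrac12F(1)-\beta\big).
\]
By \eqref{eq:mass} and \eqref{eq:TV}, $F(1)\ge c\sigma-C\eps^2$. Since $\beta=o(\sigma)$ as $\eps\to0$, the claim follows.

\smallskip
\textit{Step 4. Conclusion.} Let $x\in\Omega$ with $\ell:=d_\Omega(x)\le1$, and let $z$ be a nearest boundary point. Then $\ell\le|x|$, so the $q$-intervals of the indices covered by the claim lie in $[1,\ell^{-2s}]$. The other indices with $r_j\ge|x|$ satisfy $\sigma_j^2\le C(|x|/r_j)^{2s^2/3}$ and contribute a bounded amount to $\Sigma(|x|)$. We repeat the proof of Corollary \ref{cor:upper}, now keeping the integral in \eqref{eq:lowerN}, and obtain
\[
w(x)\le C\ell^s\exp\big(-H_\Omega(z,\ell)-c_1\Sigma(|x|)\big).
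\]
Since $\ell\vee|z|\ge|x|/2$, \eqref{eq:Hexample} gives $-H_\Omega(z,\ell)\le\gamma\Sigma(|x|)+C$. With $\gamma:=1\wedge\frac{c_1}2$, we conclude that
\[
w(x)\le C\,d_\Omega(x)^s\exp\big(-\tfrac{c_1}2\Sigma(|x|)\big).
\]
By Lemma \ref{lem:holder}, all solutions of \eqref{eq:dirichlet} belong to $C^s(\R^d)$. On the other hand, $w(x)/d_\Omega(x)^s\to0$ as $x\to0$, so the Hopf lemma fails.
\end{proof}

\end{document}
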